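# Logarithmic loss is stably characterized by data processing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Courtade, Venkat and Weissman proved that, on an alphabet of size $n\ge3$, a loss function whose benefit of side information obeys a data processing axiom has benefit proportional to mutual information. We prove a quantitative version with no dependence on $n$: if the axiom is violated by at most $\varepsilon$, then the benefit is uniformly within $149\varepsilon$ of a multiple of mutual information. If the axiom is tested only with $k$-valued side information, the optimal constant has order $\log n/\log k$. We deduce stability statements for the loss function itself and for quantum ensembles. We also prove, with no regularity assumption, that the fundamental equation of information is Hyers–Ulam stable. This answers a 1991 question of Székelyhidi.

## 1. Introduction

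### 1.1 Setting

Logarithms are natural, and random variables take finitely many values. We write $H$ for Shannon entropy, $h(t)=H(t,1-t)$, $I$ for mutual information, and $u_s$ for the uniform law on $s$ points. An *atom* of a law is a point of positive mass.

Let $\ell:[n]\times\mathcal A\to(-\infty,\infty]$ be a loss with an arbitrary action set. As in [1], we assume only that the Bayes risk $B(P)=\inf_a\mathbb E_P\,\ell(X,a)$ is finite for every law $P$ on $[n]$. The *benefit of side information* is
$$C(X;Y)=\inf_a\mathbb E\,\ell(X,a)-\inf_{a(\cdot)}\mathbb E\,\ell(X,a(Y)).$$

Put $b_x=\inf_a\ell(x,a)$ and $\Phi(P)=B(P)-\sum_xP(x)b_x$. The function $\Phi$ is concave, nonnegative, and zero at point masses. It is bounded, because $B(u_n)<\infty$ provides an action all of whose losses are finite. Optimizing separately for each value of $Y$ gives
$$C(X;Y)=\Phi(P_X)-\sum_yP_Y(y)\,\Phi(P_{X|Y=y}).\tag{1}$$

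An $[n]$-valued variable $T$ is a *sufficient transformation* of $X$ for $Y$ if both $T-X-Y$ and $X-T-Y$ are Markov chains. Define
$$\varepsilon_k=\sup\{C(T;Y)-C(X;Y):\ T\text{ is sufficient and }Y\text{ takes at most }k\text{ values}\},\qquad \varepsilon=\sup_k\varepsilon_k .$$
Sufficiency is symmetric in $X$ and $T$, so these numbers also bound $|C(T;Y)-C(X;Y)|$. The *Data Processing Axiom* is the statement $\varepsilon=0$. Finally, put
$$\operatorname{dist}(\ell)=\inf_{c\ge0}\ \sup_{P_{XY}}|C(X;Y)-cI(X;Y)|.$$
Mutual information is invariant under sufficient transformations, so $\varepsilon\le2\operatorname{dist}(\ell)$.

We allow $T$ to be randomized, as [2] does explicitly. This reading is already necessary for the exact theorem; see the remark at the end of Section 4.

### 1.2 Previous results

The main theorem of Jiao, Courtade, Venkat and Weissman [1] says that $\varepsilon=0$ implies $C=cI$ when $n\ge3$. They also show that this fails for $n=2$. Jiao, Courtade, No, Venkat and Weissman [2] proved the analogous characterization of relative entropy among Bregman divergences. Harremoës [3] extended it to regret functions on finite-dimensional $C^*$-algebras with at least three orthogonal states, and showed that locality, sufficiency and monotonicity are equivalent there. All of these theorems require the axiom to hold exactly. So do the classical characterizations of entropy by the grouping rule [4, 5].

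The proof in [1] rests on the *fundamental equation of information* $\mathcal Ef=0$, where
$$\mathcal Ef(x,y)=f(x)+(1-x)f\Big(\frac y{1-x}\Big)-f(y)-(1-y)f\Big(\frac x{1-y}\Big),\qquad x,y>0,\ x+y<1 .$$
Székelyhidi [6] asked whether this equation is stable, that is, whether every approximate solution is uniformly close to an exact one.

For the variant with weights $(1-x)^\alpha$ and $(1-y)^\alpha$, stability was proved for all $\alpha\ne1$ by Maksa [7], Gselmann and Maksa [8], and Gselmann [9]. The constant in [9] diverges as $\alpha\to1$. For $\alpha=1$ there is a partial result of Morando [10]; see also the survey [11]. To my knowledge, the question has remained open.

### 1.3 New results

**Theorem 1.** *Let $n\ge3$.*

**(a)** *For every loss there is $c\ge0$ such that, whenever $X$ takes at most $s$ values, $2\le s\le n$, and $Y$ is arbitrary,*
$$|C(X;Y)-cI(X;Y)|\le\Big(1+\frac{148}{\lfloor\log_sn\rfloor}\Big)\varepsilon .$$
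*In particular,*
$$\tfrac12\,\varepsilon\le\operatorname{dist}(\ell)\le149\,\varepsilon .$$

**(b)** *For every loss and every $2\le k\le n$, we have $\operatorname{dist}(\ell)\le150\lceil\log_kn\rceil\,\varepsilon_k$.*

**(c)** *For every $n\ge4$ there is a loss with $\operatorname{dist}(\ell)\ge\frac16\log n$ and $\varepsilon_k\le\log k$ for all $k$. Thus (b) is optimal up to an absolute factor. Moreover, the term $1$ in (a) cannot be lowered, even if $148$ is replaced by any other absolute constant.*

The theorem of [1] is the case $\varepsilon=0$. Part (a) says that the worst violation of the axiom equals the distance from mutual information, up to absolute constants.

Parts (b) and (c) reveal a distinction that the exact theory cannot see. Binary side information suffices for the exact theorem, but for stability it costs a factor of order $\log n$. A dimension-free bound holds precisely when $k\ge n^{\Omega(1)}$.

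The main ingredient is a dimension-free stability theorem for the grouping rule. Let $\mathcal P_N$ be the set of probability vectors with at most $N$ atoms, ignoring order and zero entries. A *grouping* of $P$ is a partition of its atoms into blocks. We write $w=(w_j)$ for the block masses and $P_j$ for the conditional laws on the blocks.

**Theorem 2.** *Let $N\ge3$. Let $\Psi:\mathcal P_N\to\mathbb R$ be bounded and zero at the point mass, with $t\mapsto\Psi(t,1-t)$ measurable. Suppose that every grouping of every $P\in\mathcal P_N$ satisfies*
$$\Big|\Psi(P)-\Psi(w)-\sum_jw_j\Psi(P_j)\Big|\le\varepsilon.\tag{2}$$
*Then $|\Psi-cH|\le74\varepsilon$ on $\mathcal P_N$, where $L=\lfloor\log_2N\rfloor$ and $c=\Psi(u_{2^L})/(L\log2)$.*

Our last theorem answers Székelyhidi's question.

**Theorem 3.** *Let $f:(0,1)\to\mathbb R$ be any function with $|\mathcal Ef|\le\eta$. Then there is $f_0:(0,1)\to\mathbb R$ with $\mathcal Ef_0=0$ and $|f-f_0|\le18000\,\eta$.*

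Sections 2–4 prove Theorems 1 and 2. Section 5 treats the loss function itself and the quantum case. Section 6, which is independent of the others, proves Theorem 3. Apart from what is stated in Theorem 1(c), the numerical constants are not claimed to be optimal.

## 2. Bounded approximate solutions

Theorems 1 and 2 need only the following regular case of Theorem 3. Integrating the equation is an idea of Tverberg [5], who used it to show that exact solutions are smooth. We observe that, after symmetrization, it gives a contraction.

**Lemma 4.** *Let $f:(0,1)\to\mathbb R$ be bounded and measurable, with $f(x)=f(1-x)$ and $|\mathcal Ef|\le\eta$. Then $|f-c_0h|\le\frac83\eta$, where $c_0=2\int_0^1f$.*

*Proof.* Put $e=f-c_0h$. Since $\mathcal Eh=0$ and $\int_0^1h=\frac12$, the function $e$ is symmetric, $\int_0^1e=0$, and $|\mathcal Ee|\le\eta$.

Integrate $\mathcal Ee(x,y)$ over $y\in(0,1-x)$. The second term integrates to $(1-x)^2\int_0^1e=0$. Use symmetry in the third term, and substitute $t=x/(1-y)$ in the fourth. This gives
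$$\Big|(1-x)e(x)-\int_x^1e(t)\,dt-\int_x^1\frac{x^2}{t^3}e(t)\,dt\Big|\le(1-x)\eta .$$
Replacing $x$ by $1-x$ and using symmetry gives
$$\Big|xe(x)-\int_0^xe(t)\,dt-\int_0^x\frac{(1-x)^2}{(1-t)^3}e(t)\,dt\Big|\le x\eta .$$
Adding, we obtain $|e(x)-\int_0^1K_xe|\le\eta$, where
$$K_x(t)=\begin{cases}(1-x)^2/(1-t)^3,&t<x,\\ x^2/t^3,&t\ge x,\end{cases}\qquad\int_0^1K_x=\tfrac12+x-x^2 .$$

By symmetry we may assume $x\le\frac12$, and then $K_x\ge x^2$. Since $\int e=0$, we may replace $K_x$ by the nonnegative kernel $K_x-x^2$. Its integral is $\frac12+x-2x^2\le\frac58$. Hence $\sup|e|\le\eta+\frac58\sup|e|$. ∎

## 3. Proof of Theorem 2

Building a law by successive binary splits would accumulate an error of order $\varepsilon\log N$. Instead, we control dyadic laws directly, and then extract a dyadic component of weight at least $1/3$ from a general law.

Put $D=\Psi-cH$. Entropy satisfies the grouping rule exactly, so $D$ satisfies (2). Also, $D$ is bounded and $D(u_{2^L})=0$.

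**Step 1: uniform laws.** Let $a_j=D(u_{2^j})$ for $0\le j\le L$. Then $a_0=a_L=0$, and (2) gives
$$|a_{i+j}-a_i-a_j|\le\varepsilon\qquad(i+j\le L).$$
In particular $|a_L-La_1|\le(L-1)\varepsilon$, so $|a_1|\le\varepsilon$.

Let $A=\max_j|a_j|$, attained at $j$. If $2j\le L$, then $2A\le A+\varepsilon$. Otherwise $i=L-j$ satisfies $2i\le L$ and $|a_i|\ge A-\varepsilon$, so $2(A-\varepsilon)\le A+\varepsilon$. In both cases $A\le3\varepsilon$.

**Step 2: dyadic laws.** Call a law $Q$ *dyadic* if all its nonzero masses lie in $\{1,\frac12,\dots,2^{-L}\}$. Such a $Q$ is the vector of block masses of a grouping of $u_{2^L}$ whose block sizes are powers of two. By (2) and Step 1,
$$|D(Q)|\le4\varepsilon.\tag{3}$$

**Step 3: binary laws.** Let $f(t)=\Psi(t,1-t)$. Group $(x,y,1-x-y)$ into two blocks, first separating $x$ and then separating $y$. Comparing the two instances of (2) gives $|\mathcal Ef|\le2\varepsilon$.

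By Lemma 4, the function $\beta(t)=D(t,1-t)$ has the form $e+\gamma h$ with $|e|\le\frac{16}3\varepsilon$. This holds on all of $[0,1]$, since $\beta$ and $h$ vanish at the endpoints. From $|\beta(\frac12)|=|a_1|\le\varepsilon$ we get $|\gamma|\log2\le\frac{19}3\varepsilon$. Therefore
$$\sup|\beta|\le\tfrac{35}3\varepsilon,\qquad\sup\beta-\inf\beta\le17\varepsilon.\tag{4}$$

**Step 4: extracting a dyadic component.** Let $m=\lceil N/2\rceil$, so that $m\le2^L$ and $2m-1\le N$. We claim that for each $P=(p_i)\in\mathcal P_m$ there is a dyadic law $Q$ with $Q_i\le3p_i$ for all $i$.

For each atom $i$, let $q_i$ be the largest element of $\{1,\frac12,\dots,2^{-L},0\}$ that is at most $3p_i$. If some $q_i$ equals $1$, take $Q$ to be the point mass at $i$. Otherwise $3p_i\le2q_i+2^{-L}$ for every atom, and summing gives $\sum_iq_i\ge1$.

Add up the nonzero $q_i$ in decreasing order. Each partial sum is an integer multiple of the next term, and so is $1$. Hence some partial sum equals $1$ exactly. Keeping those terms and replacing the others by zero gives $Q$.

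**Step 5: contraction.** Let $M=\max\{4\varepsilon,\sup_{\mathcal P_m}|D|\}$, which is finite. For $P$ and $Q$ as in Step 4, put
$$\lambda=\min_{Q_i>0}p_i/Q_i\in[\tfrac13,1].$$
If $\lambda=1$, then $P=Q$ and (3) applies. Otherwise $P=\lambda Q+(1-\lambda)R$ for a law $R$. By the choice of $\lambda$, this law has at most $m-1$ atoms.

The concatenated vector $W=(\lambda Q,(1-\lambda)R)$ therefore lies in $\mathcal P_N$. Grouping it into its two parts, and also by the index $i$, gives
$$|D(W)-\beta(\lambda)-\lambda D(Q)-(1-\lambda)D(R)|\le\varepsilon,$$
$$\Big|D(W)-D(P)-\sum_ip_i\,\beta(\lambda Q_i/p_i)\Big|\le\varepsilon .$$
By (4), it follows that $|D(P)-\lambda D(Q)-(1-\lambda)D(R)|\le19\varepsilon$. Using (3), $\lambda\ge\frac13$ and $M\ge4\varepsilon$, we get
$$|D(P)|\le4\lambda\varepsilon+(1-\lambda)M+19\varepsilon\le\tfrac43\varepsilon+\tfrac23M+19\varepsilon .$$
The right side is at least $4\varepsilon$, so it bounds $M$. Thus $M\le61\varepsilon$.

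Finally, any $P\in\mathcal P_N$ can be grouped into at most $m$ blocks of size at most two. Hence $|D(P)|\le(61+\frac{35}3+1)\varepsilon\le74\varepsilon$. ∎

## 4. Proof of Theorem 1

### 4.1 From data processing to grouping

For $P\in\mathcal P_n$, let $\Psi(P)$ be the average of $\Phi(\sigma P)$ over all injections $\sigma$ of the atoms of $P$ into $[n]$. Then $\Psi$ is bounded, nonnegative, and zero at the point mass. The function $t\mapsto\Psi(t,1-t)$ is concave, hence measurable.

Let $X\sim P$ on $[n]$, and fix a grouping with at most $k$ blocks. Let $Y$ be the block containing $X$, and let $T=\sigma(Y)$, where $\sigma$ is an injection of the blocks into $[n]$. Then $T$ is a function of $X$ and $Y$ is a function of $T$, so $T$ is sufficient. By (1),
$$C(X;Y)=\Phi(P)-\sum_jw_j\Phi(P_j),\qquad C(T;Y)=\Phi(\sigma w).$$
Averaging over $\sigma$ gives
$$\Big|\Phi(P)-\Psi(w)-\sum_jw_j\Phi(P_j)\Big|\le\varepsilon_k.\tag{5}$$
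Averaging (5) over all relabellings of $[n]$ shows that $\Psi$ satisfies (2), with error $\varepsilon_k$, for groupings with at most $k$ blocks.

### 4.2 Part (b)

There is $c\ge0$ such that
$$|\Psi-cH|\le74\varepsilon_k\quad\text{on }\mathcal P_k.\tag{6}$$
For $k\ge3$, this is Theorem 2 with $N=k$. For $k=2$, apply Lemma 4 to $\Psi(t,1-t)$ with $\eta=2\varepsilon_2$. As in Step 3, this uses only two-block groupings of three atoms, which are available because $n\ge3$.

A law with at most $k^r$ atoms can be grouped into at most $k$ blocks, each with at most $k^{r-1}$ atoms. Starting from point masses, induction on $r$ using (5) and (6) gives
$$|\Phi(P)-cH(P)|\le75\,r\,\varepsilon_k\quad\text{if $P$ has at most $k^r$ atoms}.\tag{7}$$
Take $r=\lceil\log_kn\rceil$ and use (1). This proves (b).

### 4.3 Part (a)

Take $c$ from (6) with $k=n$. Then $D=\Psi-cH$ satisfies $|D|\le74\varepsilon$ on $\mathcal P_n$. Write $P=P_X$, $P^y=P_{X|Y=y}$, $m=\lfloor\log_sn\rfloor$, and $\Delta=C(X;Y)-cI(X;Y)$.

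Let $U$ be a law with at most $s^{m-1}$ atoms, and let $Z\sim U$ be independent of $(X,Y)$. The pair $(X,Z)$ takes at most $n$ values. For any injection $\sigma$ of these values into $[n]$, the variable $T=\sigma(X,Z)$ is sufficient. Average the inequality $|C(X;Y)-C(T;Y)|\le\varepsilon$ over $\sigma$. Since $H$ is additive on product laws, we obtain
$$\Big|\Delta-\Big(D(P\otimes U)-\sum_yP_Y(y)D(P^y\otimes U)\Big)\Big|\le\varepsilon.\tag{8}$$

Let $Y_1,\dots,Y_m$ be independent copies of $Y$, and put
$$z_j=\mathbb E\,D\big(P^{\otimes(m-j)}\otimes P^{Y_1}\otimes\dots\otimes P^{Y_j}\big),\qquad 0\le j\le m.$$
For $j<m$, apply (8) with $U=P^{\otimes(m-j-1)}\otimes P^{Y_1}\otimes\dots\otimes P^{Y_j}$ and take expectations. Since $D$ ignores the order of the factors, this gives $|\Delta-(z_j-z_{j+1})|\le\varepsilon$. Averaging over $j$ yields
$$|\Delta|\le\varepsilon+\frac{|z_0-z_m|}m\le\varepsilon+\frac{148\,\varepsilon}m .$$

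### 4.4 Part (c)

The example is modelled on the quasi-linear maps of Kalton and Peck [12]. Let $s=\lfloor\sqrt n\rfloor\ge2$ and $\vartheta(v)=\min\{v,\log s\}$, and put
$$\Phi(P)=\sum_xP(x)\,\vartheta\Big(\log\frac1{P(x)}\Big).$$
This function is continuous, concave, and zero at point masses. It is therefore the infimum of its linear majorants. So it is the Bayes risk of the loss $\ell(x,a)=a_x$ on the action set $\{a\in\mathbb R^n:\langle P,a\rangle\ge\Phi(P)\text{ for all }P\}$.

The function $\vartheta$ is nondecreasing and $1$-Lipschitz, and $P(x)\ge P(x|y)P(y)$. Hence
$$0\le C(X;Y)=\mathbb E\Big[\vartheta\Big(\log\frac1{P(X)}\Big)-\vartheta\Big(\log\frac1{P(X|Y)}\Big)\Big]\le H(Y).$$
It follows that $\varepsilon_k\le\log k$.

Suppose that $|C-cI|\le d$ everywhere. Taking $Y=X$ uniform on $s$ letters, and then on $n$ letters, gives
$$(1-c)\log s\le d,\qquad c\log n-\log s\le d .$$
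Put $\rho=\log s/\log n$. Since $s^2\le n\le s^2+2s\le s^3$, we have $\rho\in[\frac13,\frac12]$. Adding $\rho$ times the second inequality to the first gives
$$d\ge\frac{\rho(1-\rho)}{1+\rho}\log n\ge\frac16\log n .$$
The last step uses $6\rho(1-\rho)-(1+\rho)=(1-2\rho)(3\rho-1)\ge0$.

For the final assertion, take zero–one loss. Here $\Phi(P)=1-\max_xP(x)$, so $0\le C\le1$ and $\varepsilon\le1$. Suppose (a) holds with the factor $\gamma+K/\lfloor\log_sn\rfloor$ and with constants $c_n\ge0$. Taking $Y=X\sim u_n$ shows that $c_n\to0$. Taking $Y=X\sim u_s$ and letting $n\to\infty$ then gives $1-1/s\le\gamma$ for every $s$. Hence $\gamma\ge1$. ∎

**Remark (randomization is necessary).** Suppose the inequality $C(T;Y)\le C(X;Y)$ is imposed only for deterministic sufficient $T$. Then even the exact theorem fails. Take $\Phi(P)=\sum_x\sqrt{P(x)}-1$, and put $J_t=\sqrt{P_T(t)}-\mathbb E\sqrt{P_{T|Y}(t|Y)}\ge0$. For deterministic sufficient $T$,
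$$C(X;Y)=\sum_tJ_t\sum_x\sqrt{P_{X|T}(x|t)}\ \ge\ \sum_tJ_t=C(T;Y),$$
although $C$ is not a multiple of $I$.

## 5. Consequences

Apply Theorem 1(a) conditionally on each value of a third variable $W$, and average. This shows that the benefit of $Y$ in the presence of common side information $W$ is within $149\varepsilon$ of $cI(X;Y|W)$, which is the stable form of [1, Corollary 1].

The next result shows that the loss itself is close to logarithmic loss, outcome by outcome, up to dominated actions and randomization.

**Corollary 5.** *Let $n\ge3$, and let $c$ be the constant chosen in Section 4.3.*

*(i) For every action $a$ there is a law $Q$ such that, for all $x$,*
$$\ell(x,a)\ge b_x+c\log\frac1{Q(x)}-75\varepsilon.$$

*(ii) For every law $Q$ of full support and every $\tau>0$, there is a finitely supported random action $A$ such that, for all $x$,*
$$\mathbb E\,\ell(x,A)\le b_x+c\log\frac1{Q(x)}+75\varepsilon+\tau.$$

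*Proof.* By (7) with $k=n$, we have $|\Phi-cH|\le75\varepsilon$.

(i) Put $z_x=\ell(x,a)-b_x+75\varepsilon\ge0$. If $c=0$ or all $z_x$ are infinite, take $Q=u_n$. Otherwise let $Q(x)=e^{-z_x/c}/Z$, where $Z$ is the normalizing constant. Then
$$cH(Q)\le\Phi(Q)+75\varepsilon\le\sum_{x:\,Q(x)>0}Q(x)z_x=cH(Q)-c\log Z .$$
So $Z\le1$, and hence $z_x\ge c\log(1/Q(x))$.

(ii) Let $\mathcal K$ be the convex hull of the finite vectors $\ell(\cdot,a)-b$, plus the cone $[0,\infty)^n$. We must show that $v=c\log(1/Q)+75\varepsilon+\tau$ lies in $\mathcal K$. If it does not, separation gives a law $P$ with
$$\inf_{z\in\mathcal K}\langle P,z\rangle\ge\langle P,v\rangle\ge cH(P)+75\varepsilon+\tau .$$
For $0<t<1$, the law $P_t=(1-t)P+tu_n$ has full support, so only finite loss vectors contribute to $\Phi(P_t)$. The vectors in $\mathcal K$ are nonnegative. Therefore
$$(1-t)\big(cH(P)+75\varepsilon+\tau\big)\le\Phi(P_t)\le cH(P_t)+75\varepsilon .$$
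Letting $t\to0$ gives a contradiction. ∎

We also obtain a stable counterpart of Harremoës's theorem [3] for matrix algebras. For a function $\Phi$ on density matrices and a finite ensemble $E=(p_y,\rho_y)$, put
$$\chi_\Phi(E)=\Phi\Big(\sum_yp_y\rho_y\Big)-\sum_yp_y\Phi(\rho_y).$$
When $\Phi$ is the von Neumann entropy, this is the Holevo information $\chi$. A quantum channel $\Lambda$ is *reversible on $E$* if some channel maps each $\Lambda\rho_y$ back to $\rho_y$.

**Corollary 6.** *Let $\Phi$ be continuous and concave on the density matrices on $\mathbb C^n$, where $n\ge3$. Suppose that $|\chi_\Phi(\Lambda E)-\chi_\Phi(E)|\le\varepsilon$ whenever the channel $\Lambda$ on $\mathbb C^n$ is reversible on $E$. Then $|\chi_\Phi-c\chi|\le149\varepsilon$ for some $c\ge0$.*

*Proof.* Let $\Psi(\rho)$ be the Haar average of $\Phi(U\rho U^*)$, minus the constant that makes it vanish on pure states. Then $\Psi$ is continuous, concave and nonnegative, and depends only on the spectrum. Unitary channels are reversible, so $|\chi_\Phi-\chi_\Psi|\le\varepsilon$. Conjugating both $E$ and $\Lambda$ by $U$ and averaging shows that $\Psi$ also satisfies the hypothesis.

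Given a grouping of $P$, take $E=(w_j,\operatorname{diag}P_j)$. The channel that measures the block $j$ and prepares $|j\rangle\langle j|$ is reversible on $E$. For this channel, the hypothesis on $\Psi$ is exactly (2). Theorem 2 now gives $|\chi_\Psi-c\chi|\le148\varepsilon$ with $c\ge0$. ∎

## 6. Proof of Theorem 3

The function $f$ may now be unbounded and nonmeasurable, so Lemma 4 does not apply. Write
$$dg(x,y)=g(x)+g(y)-g(x+y),$$
$$\partial S(x,y,z)=S(x,y)+S(x+y,z)-S(x,y+z)-S(y,z).$$
Note that $\partial dg=0$. We use three standard facts.

**(F1)** Every abelian group has an invariant mean: a positive, normalized, translation-invariant linear functional on all bounded real functions on the group [13].

**(F2)** If $S$ is a symmetric real function of two variables on an abelian group and $\partial S=0$, then $S=dg$ for some real function $g$ [14].

**(F3)** (Skof [15].) If $\varphi:[0,a)\to\mathbb R$ satisfies $|d\varphi(x,y)|\le\delta$ whenever $x,y\ge0$ and $x+y<a$, then $\varphi$ is within $3\delta$ of the restriction of an additive function $\mathbb R\to\mathbb R$.

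For completeness, here is a proof of (F3). Put $\varphi^*(ja/2+r)=j\varphi(a/2)+\varphi(r)$ for $j\in\mathbb Z$ and $0\le r<a/2$. Then $|\varphi^*-\varphi|\le\delta$ on $[0,a)$, and $|d\varphi^*|\le2\delta$ on $\mathbb R^2$. By Hyers's theorem [16], $\varphi^*$ is within $2\delta$ of an additive function.

As in the exact theory (see [11]), put $F(u,v)=(u+v)f\big(\frac v{u+v}\big)$ for $u,v>0$. This function is *homogeneous*, meaning that $F(\lambda u,\lambda v)=\lambda F(u,v)$ for $\lambda>0$. Define
$$\Gamma F(u,v,w)=F(u,v)+F(u+v,w)-F(u,w)-F(u+w,v).$$
When $u+v+w=1$, this equals $\mathcal Ef(w,v)$. So the hypothesis reads $|\Gamma F(u,v,w)|\le\eta(u+v+w)$.

**Step 1: symmetrization.** Let $A(u,v)=F(u,v)-F(v,u)$. Summing $\Gamma F$ over the three cyclic permutations of its arguments gives
$$|A(u,v)+A(v,w)+A(w,u)|\le3\eta(u+v+w).\tag{9}$$

The function $x\mapsto x$ is an exact solution, and for it $A(u,v)=v-u$. We may subtract a multiple of it from $f$ and add that multiple back to $f_0$ at the end. So assume $A(2,1)=0$. By homogeneity, $A(u,u/2)=0$ for all $u$.

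Apply (9) to the triples $(u,v,v/2)$ and $(u,u/2,v/2)$:
$$|A(u,v)-A(u,v/2)|\le3\eta\big(u+\tfrac32v\big),\qquad\big|\tfrac12A(u,v)-A(u,v/2)\big|\le3\eta\big(\tfrac32u+\tfrac12v\big).$$
Hence $|A(u,v)|\le15\eta(u+v)$.

The function $S=F-A/2$ is symmetric and homogeneous. By symmetry, $\partial S(x,y,z)=\Gamma S(y,x,z)$. Therefore
$$|\partial S(x,y,z)|\le\theta(x+y+z),\qquad\text{where }\theta=31\eta.\tag{10}$$
Set $S(x,0)=S(0,x)=0$ for $x\ge0$. Then $\partial S$ vanishes whenever one of its arguments is zero, so (10) holds for all $x,y,z\ge0$.

**Step 2: a solution at one scale.** Regard $[0,1)$ as a group under addition modulo $1$, written $\oplus$. On this group define the symmetric function
$$\tilde S(x,y)=S(x,y)-S(x\oplus y,\lfloor x+y\rfloor).$$
Write $x+y=u+i$ and $u+z=w+j$, with $u,w\in[0,1)$ and $i,j\in\{0,1\}$. Direct expansion gives
$$\begin{aligned}\tilde S(x,y)+\tilde S(x\oplus y,z)={}&S(x,y)+S(x+y,z)-\big[S(i,j)+S(i+j,w)\big]\\&-\partial S(i,u,z)+\partial S(i,j,w).\end{aligned}$$

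The bracket depends only on $x+y+z$. Indeed, $i+j$ and $w$ are the integer and fractional parts of this sum, and $S(i,j)=0$ unless $i+j=2$. In each $\partial S$ term, the arguments sum to $x+y+z<3$.

Interchange $x$ and $z$ and subtract the two identities. The brackets cancel. Thus $\omega=\partial\tilde S$, computed in the group, is a signed sum of five values of $\partial S$, each at most $3\theta$ in absolute value. So $|\omega|\le15\theta$.

We now use Székelyhidi's invariant-mean method [17]. Expanding the definition of $\omega$ shows that, for every $t$,
$$\omega(x,y,z)=\omega(x,y,z\oplus t)+\omega(x\oplus y,z,t)-\omega(x,y\oplus z,t)-\omega(y,z,t).$$
Fix an invariant mean by (F1), and let $V(x,y)$ be the mean of $t\mapsto\omega(x,y,t)$. Then $|V|\le15\theta$ and $\omega=\partial V$. Hence $Z=\tilde S-V$ satisfies $\partial Z=0$.

The transpose $Z'(x,y)=Z(y,x)$ satisfies $\partial Z'(x,y,z)=-\partial Z(z,y,x)=0$. So (F2) applies to $(Z+Z')/2$, which is within $15\theta$ of $\tilde S$. When $x+y<1$, we have $\tilde S(x,y)=S(x,y)$ and $x\oplus y=x+y$. We thus obtain $g:[0,1)\to\mathbb R$ with
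$$|S(x,y)-dg(x,y)|\le15\theta\qquad(x,y\ge0,\ x+y<1).$$

**Step 3: patching the scales.** For $j\in\mathbb Z$, define $g_j(x)=2^jg(2^{-j}x)$ on $[0,2^j)$. By homogeneity of $S$,
$$|S(x,y)-dg_j(x,y)|\le15\theta\,2^j\qquad(x+y<2^j).\tag{11}$$
On the same range, $|d(g_{j+1}-g_j)|\le45\theta\,2^j$. By (F3), there are additive functions $\alpha_j$ with $|g_{j+1}-g_j-\alpha_j|\le135\theta\,2^j$ on $[0,2^j)$.

Define additive functions $L_j$, for $j\in\mathbb Z$, by $L_0=0$ and $L_{j+1}-L_j=\alpha_j$. Replace each $g_j$ by $g_j-L_j$. This preserves (11), and now
$$|g_{j+1}-g_j|\le135\theta\,2^j\quad\text{on }[0,2^j).$$

Define $G$ on $(0,\infty)$ by $G=g_i$ on $[2^{i-1},2^i)$. Summing a geometric series gives $|G-g_j|\le135\theta\,2^j$ on $(0,2^j)$.

Given $x,y>0$, choose $j$ with $2^{j-1}\le x+y<2^j$. Then $G(x+y)=g_j(x+y)$. So the remainder $R=S-dG$ satisfies
$$|R(x,y)|\le(15+270)\,\theta\,2^j\le570\,\theta\,(x+y).\tag{12}$$

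**Step 4: restoring homogeneity.** By (12), for fixed $x,y>0$ the function $\lambda\mapsto R(\lambda x,\lambda y)/\lambda$ is bounded on the multiplicative group $(0,\infty)$. Fix an invariant mean on this group, and let $\bar R(x,y)$ be the mean of that function.

Then $\bar R$ is symmetric and obeys the bound $570\,\theta(x+y)$. It is homogeneous by invariance of the mean. Since $\partial R=\partial S$ is homogeneous, we also have $\partial\bar R=\partial S$.

Therefore $F_0=S-\bar R$ is symmetric and homogeneous, with $\partial F_0=0$. It follows that $\Gamma F_0=0$. So $f_0(t)=F_0(1-t,t)$ satisfies $\mathcal Ef_0=0$. Finally, $F-F_0=A/2+\bar R$, which gives
$$|f-f_0|\le\tfrac{15}2\eta+570\cdot31\,\eta\le18000\,\eta.\qquad∎$$

## References

1. J. Jiao, T. Courtade, K. Venkat, T. Weissman, Justification of logarithmic loss via the benefit of side information, *IEEE Trans. Inform. Theory* 61 (2015).
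2. J. Jiao, T. Courtade, A. No, K. Venkat, T. Weissman, Information measures: the curious case of the binary alphabet, *IEEE Trans. Inform. Theory* 60 (2014); arXiv:1404.6810.
3. P. Harremoës, Divergence and sufficiency for convex optimization, *Entropy* 19 (2017); arXiv:1701.01010.
4. D. K. Faddeev, On the concept of entropy of a finite probabilistic scheme, *Uspekhi Mat. Nauk* 11 (1956).
5. H. Tverberg, A new derivation of the information function, *Math. Scand.* 6 (1958).
6. L. Székelyhidi, Problem 38, in Report of Meeting, *Aequationes Math.* 41 (1991).
7. Gy. Maksa, The stability of the entropy of degree alpha, *J. Math. Anal. Appl.* 346 (2008).
8. E. Gselmann, Gy. Maksa, Stability of the parametric fundamental equation of information for nonpositive parameters, *Aequationes Math.* 78 (2009); arXiv:1307.0656.
9. E. Gselmann, Recent results on the stability of the parametric fundamental equation of information, *Acta Math. Acad. Paedagog. Nyházi.* 25 (2009); arXiv:1307.0657.
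10. A. Morando, A stability result concerning Shannon entropy, *Aequationes Math.* 62 (2001).
11. E. Gselmann, Gy. Maksa, Some functional equations related to the characterizations of information measures and their stability, arXiv:1307.0816.
12. N. J. Kalton, N. T. Peck, Twisted sums of sequence spaces and the three space problem, *Trans. Amer. Math. Soc.* 255 (1979).
13. M. M. Day, Amenable semigroups, *Illinois J. Math.* 1 (1957).
14. B. Jessen, J. Karpf, A. Thorup, Some functional equations in groups and rings, *Math. Scand.* 22 (1968).
15. F. Skof, Sull'approssimazione delle applicazioni localmente δ-additive, *Atti Accad. Sci. Torino* 117 (1983).
16. D. H. Hyers, On the stability of the linear functional equation, *Proc. Nat. Acad. Sci. USA* 27 (1941).
17. L. Székelyhidi, Stability properties of functional equations in several variables, *Publ. Math. Debrecen* 47 (1995).
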